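\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title{Asymptotic local laws\\ for the number of small prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_k(x,y)$ count the integers $n\le x$ with exactly $k$ distinct prime factors not exceeding $y$. Tenenbaum found the order of magnitude of this quantity for $k\ll\log\log y$ and asked for asymptotic formulae. We provide these for all $y\le x$. We then remove the restriction on $k$, obtaining an asymptotic formula for every $1\le k\le\pi(y)$ as soon as $x$ exceeds $1+\varepsilon$ times the least integer counted. A second phase transition, of Gaussian type, appears when $k/\log\log y$ is large.

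\smallskip\noindent
\textbf{2020 Mathematics Subject Classification:} 11N25, 11N37, 11N60.
\end{abstract}

\section{Introduction and statement of results}

Write $\nu(n,y)$ for the number of distinct primes $p\le y$ dividing $n$, put $\nu(n):=\nu(n,n)$, and set
\[
N_k(x,y):=\big|\{n\le x:\ \nu(n,y)=k\}\big|.
\]
Throughout, $\log_j$ is the $j$-fold iterated logarithm, $L:=\log_2y$, $u:=(\log x)/\log y$, and $P_k$ is the product of the first $k$ primes. Thus $N_k(x,y)$ is non-zero exactly when $k\le\pi(y)$ and $x\ge P_k$.

Alladi observed that the behaviour of $N_k(x,y)$ changes as $y$ approaches $x$. Tenenbaum \cite[th.~1.5]{Te20} located this transition by proving that, for fixed $R$ and uniformly for $x\ge y\ge3$, $1\le k\le RL$,
\begin{equation}\label{order}
N_k(x,y)\asymp\frac{x}{\log y}\bigg\{\frac{L^{k-1}}{(k-1)!}+\frac{(\log_2\min(3x/y,y))^k}{k!}\bigg\}.
\end{equation}
Let $\omega$ be Buchstab's function, let $\varrho_r$ be the $r$-th convolution power of Dickman's function, and put
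\[
F(z):=\prod_p\Big(1+\frac z{p-1}\Big)\Big(1-\frac1p\Big)^z,\qquad
\sigma_r(u):=\varrho_r(u)+\int_0^{u-1}\omega(u-t)\varrho_r(t)\dd t.
\]
With $r:=k/L\le R$ and a suitable constant $c>0$, he also showed \cite[th.~1.1]{Te20} that
\begin{equation}\label{smally}
N_k(x,y)=F(r)\e^{\gamma(r-1)}\frac{xL^k}{k!\log y}\Big\{1+O\Big(\frac k{L^2}\Big)\Big\}\qquad\big(3\le y\le x^{c(\log_3x)/\log_2x}\big).
\end{equation}
For $y\le\sqrt x$ and $r\asymp1$, he obtained the same formula with $\sigma_r(u)$ in place of $\e^{\gamma(r-1)}$ and with relative error $O(1/\sqrt L)$. Finding asymptotic formulae in the other cases is the problem left open in \cite{Te20}. Alladi and Molnar \cite{AM} gave asymptotic formulae for fixed $k$. They also evaluated $\sum_{n\le x}z^{\nu(n,y)}$ for $\Re z>0$ by Buchstab iteration, and combined this with a result of Tenenbaum to treat certain ranges of growing $k$.

Our first theorem solves the problem in the whole range of \eqref{order}. We define
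\[
M_k(X):=\sum_{\substack{n\le X\\ \nu(n)=k}}\Big(\frac1n-\frac1X\Big),\qquad
G(z,u):=\frac{F(z)}{\Gamma(z+1)}\bigg\{u^z+(1-z)\int_0^{u-1}\frac{t^z}{u-t}\dd t\bigg\}.
\]

\begin{theorem}\label{T1}
Let $R\ge1$. The following estimates hold uniformly for $x\ge y\ge y_0(R)$ and $1\le k\le RL$, with $r:=k/L$. If $y\le\sqrt x$, then
\begin{equation}\label{T1a}
N_k(x,y)=F(r)\sigma_r(u)\frac{xL^k}{k!\log y}\Big\{1+O\Big(\frac k{L^2}\Big)\Big\}.
\end{equation}
If $y>\sqrt x$, then
\begin{equation}\label{T1b}
N_k(x,y)=\frac x{\log x}\bigg\{G\Big(\frac{k-1}L,u\Big)\frac{L^{k-1}}{(k-1)!}+M_k\Big(\frac xy\Big)-M_{k-1}\Big(\frac xy\Big)\bigg\}\Big\{1+O\Big(\frac k{L^2}\Big)\Big\}.
\end{equation}
If $y>\sqrt x$ and $k\ge2$, then also
\begin{equation}\label{T1c}
N_k(x,y)=\frac x{\log x}\bigg\{G(r,u)\frac{L^{k-1}}{(k-1)!}+\frac{(1-r)F(r)}{\Gamma(r+1)}\frac{(\log_2(3x/y))^k}{k!}\bigg\}\Big\{1+O\Big(\frac1{\sqrt{kL}}\Big)\Big\}.
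\end{equation}
\end{theorem}

For $y=x$, formula \eqref{T1b} is the Sathe--Selberg theorem with its usual remainder. The sum $M_k$ already occurs in \cite{AM}. It is needed when $k=1$ and $x/y$ is bounded. In all other cases of $k$, formula \eqref{T1c} gives the two terms of \eqref{order} their exact coefficients.

We next turn to large $k/L$. For $y=x$, Hildebrand and Tenenbaum \cite{HT} used a saddle-point in two variables to cover $k\ll(\log x)/(\log_2x)^2$, and Kerner \cite{Ke} extended the range beyond $(\log x)/\log_2x$. For the natural density $d_k(y):=\lim_{x\to\infty}N_k(x,y)/x$, a saddle-point analysis is due to Erd\H os and Tenenbaum \cite{ET}. We treat all values of $y$ at once. We have
\[
\sum_{n\ge1}\frac{z^{\nu(n,y)}}{n^s}=\zeta(s)H(s,z),\qquad H(s,z):=\prod_{p\le y}\Big(1+\frac{z-1}{p^s}\Big).
\]
If $1\le k<\pi(y)$ and $x>P_k$, the function $x^sz^{-k}\zeta(s)H(s,z)$ attains its minimum on $s>1$, $z>0$ at a single point $(\alpha,\beta)$. This point satisfies
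\begin{equation}\label{saddle}
\sum_{p\le y}\frac\beta{p^\alpha+\beta-1}=k,\qquad \mu-\frac{\zeta'(\alpha)}{\zeta(\alpha)}=\log x,
\end{equation}
where, with $\theta_p:=(\beta-1)/(p^\alpha+\beta-1)$ and $b_p:=\theta_p(1-\theta_p)$, we write
\begin{equation}\label{moments}
\mu:=\sum_{p\le y}\theta_p\log p,\quad B:=\sum_{p\le y}b_p,\quad m:=\frac1B\sum_{p\le y}b_p\log p,\quad \Delta^2:=\sum_{p\le y}b_p(\log p-m)^2.
\end{equation}
Let $\cN$ be the standard normal distribution function, and put
\[
g(\tau):=\e^{\tau^2/2-1}\cN(1/\tau-\tau)\qquad(\tau>0).
\]
Then $g(0+)=1/\e$ and $g(\tau)\sim1/(\tau\sqrt{2\pi})$ as $\tau\to\infty$, so that $g(\tau)\asymp1/(1+\tau)$.

\begin{theorem}\label{T2}
Let $y\ge16$, $1\le k<\pi(y)$, $x>P_k$, and put
\[
E:=\log(x/P_k),\qquad\Lambda:=\min\big\{k/L,\ \pi(y)-k,\ \sqrt{kE},\ k^{1/3}E^3\big\}.
\]
If $\Lambda$ exceeds a suitable absolute constant $\Lambda_0$, we have uniformly
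\begin{equation}\label{T2a}
N_k(x,y)=\frac{(\alpha-1)\zeta(\alpha)H(\alpha,\beta)\,x^\alpha}{\alpha\beta^k\sqrt{2\pi B}}\,g\big((\alpha-1)\Delta\big)\Big\{1+O\Big(\frac1{\sqrt\Lambda}\Big)\Big\}.
\end{equation}
\end{theorem}

The factor $g$ accounts for the interaction of the saddle-point with the pole of $\zeta(s)$. Error functions arise in this way in the classical theory of uniform asymptotics; see for instance \cite{LR}. Here the interaction produces a second phase transition, which decides whether $xd_k(y)$ approximates $N_k(x,y)$. Let $\beta_0$ solve the first equation \eqref{saddle} for $\alpha=1$, and let $\mu_0$, $\Delta_0$ be the corresponding values in \eqref{moments}. These depend only on $k$ and $y$.

\begin{corollary}\label{C3}
Uniformly for $x\ge1$, $y\ge16$ and $\min(k/L,\pi(y)-k)>\Lambda_0$, we have
\begin{equation}\label{C3a}
N_k(x,y)=xd_k(y)\bigg\{\cN\Big(\frac{\log x-\mu_0}{\Delta_0}\Big)+O\bigg(\sqrt{\frac Lk}+\frac1{\sqrt{\pi(y)-k}}\bigg)\bigg\}.
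\end{equation}
In particular, if $k/L\to\infty$ and $k\le\log y$, then $\beta_0\sim k/L$ and
\begin{equation}\label{C3b}
N_k(x,y)=xd_k(y)\Big\{\cN\big((u-\beta_0)\sqrt{2/\beta_0}\big)+o(1)\Big\}.
\end{equation}
\end{corollary}

It remains to consider bounded $\pi(y)-k$. For $k=\pi(y)$ we have $N_k(x,y)=\lfloor x/P_k\rfloor$. The neighbouring values are described by an elementary formula.

\begin{theorem}\label{T4}
Let $j\ge1$ and $\varepsilon>0$ be fixed. Uniformly for large $y$, $k=\pi(y)-j$ and $x\ge(1+\varepsilon)P_k$, we have
\[
N_k(x,y)=\Big\{1+O\Big(\frac1{\log y}\Big)\Big\}\binom{\pi(y)}j\int_{[0,1]^j}\Big\lfloor\frac{x\,t_1\cdots t_j}{P_k}\Big\rfloor\dd t_1\cdots\mathrm dt_j.
\]
\end{theorem}

When $y$ is bounded, $\nu(n,y)$ is periodic and $N_k(x,y)=xd_k(y)+O(1)$. When $y\to\infty$, we may pass to a subsequence along which either $k/L$ is bounded, or $\pi(y)-k$ is constant, or both quantities tend to infinity. Our three theorems therefore \emph{determine the asymptotic behaviour of $N_k(x,y)$ as $x\to\infty$ throughout the domain}
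\[
2\le y\le x,\qquad 1\le k\le\pi(y),\qquad x\ge(1+\varepsilon)P_k.
\]
Theorem~\ref{T2} even applies as long as $k^{1/9}\log(x/P_k)\to\infty$. We do not treat values of $x$ closer still to $P_k$. There, individual gaps between primes eventually take over: if $p_k$ is the $k$-th prime and $k<\pi(y)$, then $N_k(x,y)=1$ precisely when $1\le x/P_k<p_{k+1}/p_k$.

\section{Proof of Theorem \ref{T1}}

In this section $y$ is large, implied constants may depend on $R$, and $|z|\le R$. We write $\one_z$ for the indicator of the condition $\Re z\ge-\frac14$. Coefficients will be extracted by the following form of Selberg's argument \cite{Se}.

\begin{lemma}\label{coef}
Let $\lambda\ge4$ and $i\in\{0,1\}$. Let $f$ be holomorphic and $O(1)$ for $|z|<R+1$, $\Re z>-\frac12$. Suppose that an entire function satisfies
\[
\sum_{k\ge0}a_kz^k=\one_z\,z^if(z)\e^{\lambda z}+O\big(\e^{\lambda(|z|-1/5)}\big)\qquad(|z|\le R).
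\]
Then, for $1\le k\le R\lambda$ and $n:=k-i$, we have
\[
a_k=\frac{\lambda^n}{n!}\Big\{f\Big(\frac n\lambda\Big)+O\Big(\frac k{\lambda^2}\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
Apply Cauchy's formula on $|z|=\rho:=\max(n,1)/\lambda$. The error term contributes $\ll\lambda^{3/2}\e^{-\lambda/5}\lambda^n/n!$. If $n=0$, the main term contributes $f(0)$ exactly.

If $n\ge1$, write $f(z)=f(\rho)+f'(\rho)(z-\rho)+O(|z-\rho|^2)$ on the arc $\Re z\ge-\frac14$. The first two terms may be integrated over the full circle at the cost of an error as above. They then give $f(\rho)\lambda^n/n!$ and $0$. The last term gives
\[
\ll\rho^{2-n}\int_{-\pi}^\pi\vartheta^2\e^{n\cos\vartheta}\dd\vartheta\ll\frac{\lambda^n}{n!}\,\frac n{\lambda^2}.\qedhere
\]
\end{proof}

Put $S_z(x,y):=\sum_{n\le x}z^{\nu(n,y)}$ and $S_z(x):=S_z(x,x)$. Selberg \cite{Se} proved that
\begin{equation}\label{selberg}
S_z(x)=\frac{F(z)}{\Gamma(z)}x(\log x)^{z-1}+O\big(x(\log x)^{\Re z-2}\big)\qquad(x\ge2).
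\end{equation}
We first deduce that
\begin{equation}\label{MzX}
M(z,X):=\sum_{k\ge0}M_k(X)z^k=\int_1^X\frac{S_z(\xi)}{\xi^2}\dd\xi=\one_z\frac{F(z)(\log X)^z}{\Gamma(z+1)}+O\big((\log X)^{|z|-1/4}\big)
\end{equation}
for $X\ge3$. If $|\Re z|>\frac14$, this follows at once by integrating \eqref{selberg}. If $|\Re z|\le\frac14$, integration gives the stated main term plus $C(z)+O((\log X)^{-3/4})$, with $C(z)$ independent of $X$. As $\delta\to0+$, we then have
\[
F(z)\delta^{-z}+C(z)+o(1)=\delta\int_1^\infty\frac{M(z,X)}{X^{1+\delta}}\dd X=\frac1{1+\delta}\sum_{n\ge1}\frac{z^{\nu(n)}}{n^{1+\delta}}=F(z)\delta^{-z}+o(1).
\]
Hence $C(z)=0$, and \eqref{MzX} follows.

\subsection{The generating polynomial}

Assume $1\le u\le L^2$. Let $P^-(d)$ be the least prime factor of $d$, with $P^-(1)=\infty$, and let $\Omega(d)$ count prime factors with multiplicity. Comparing Euler products, we get
\begin{equation}\label{conv}
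S_z(x,y)=\sum_{\substack{dn\le x\\ P^-(d)>y}}(1-z)^{\Omega(d)}z^{\nu(n)}.
\end{equation}
Put $\kappa(v):=1/v$ for $v\ge1$ and $\kappa(v):=0$ for $v<1$, and define
\[
\omega_z(v):=\sum_{l\ge1}\frac{(1-z)^l}{l!}\kappa^{*l}(v).
\]
Functions of this type go back to Alladi \cite{Al}. We have $\kappa^{*l}\le(\log u)^{l-1}$ on $[1,u]$, and $\kappa$ has total variation $2$. So on $[1,u]$ both $\omega_z$ and its Lipschitz constant are $O(u^{R+1})=L^{O(1)}$. For $1\le v\le u$, we claim that
\begin{equation}\label{rough}
\sum_{\substack{1<d\le y^v\\ P^-(d)>y}}(1-z)^{\Omega(d)}=\int_1^v\omega_z(t)y^t\dd t+O\Big(\frac{y^v}{(\log y)^2}\Big).
\end{equation}
Indeed, up to an error $\ll y^{v-1}u^{R+1}$ caused by repeated primes, the left side is the sum over $l\ge1$ of $(1-z)^l/l!$ times the number of $l$-tuples of primes $>y$ with product $\le y^v$. Replace the $l$ prime counting measures one at a time by $\mathrm d\xi/\log\xi$. By the prime number theorem, each replacement costs $\ll y^v(1+\log u)^{l-1}/(\log y)^3$. Summing over $l$ gives \eqref{rough}.

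Write $s_z(t):=y^{-t}S_z(y^t)$ and $\cE:=(\log y)^{|z|-1/5}$. Insert \eqref{rough} in \eqref{conv} and use the bound $\sum_{n\le x}|z|^{\nu(n)}/n\ll(\log x)^{|z|}$. We obtain
\begin{align}
\frac{\log y}xS_z(x,y)&=\Big\{s_z(u)+\int_0^{u-1}\omega_z(u-t)s_z(t)\dd t\Big\}\log y+O(\cE)\notag\\
&=\omega_z(u)M(z,x/y)+T(z)+O(\cE),\label{split}
\end{align}
where
\[
T(z):=\Big\{s_z(u)+\int_0^{u-1}\big(\omega_z(u-t)-\omega_z(u)\big)s_z(t)\dd t\Big\}\log y.
\]
The difference inside this integral is $\ll tL^{O(1)}$.

If $\Re z<-\frac14$, then $s_z(t)\ll(1+t\log y)^{-5/4}$ by \eqref{selberg}, whence $T(z)\ll\cE$. If $\Re z\ge-\frac14$, we replace $s_z(t)$ by $F(z)(t\log y)^{z-1}/\Gamma(z)$. In the range $t\le1/\log y$, both versions of the integral contribute $\ll L^{O(1)}/\log y$ to $T(z)$. In the other range, \eqref{selberg} shows that the error is $\ll L^{O(1)}(\log y)^{|z|-1}$. Thus, in all cases,
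\begin{equation}\label{Tz}
T(z)=\one_z\frac{F(z)}{\Gamma(z)}\e^{Lz}\Big\{u^{z-1}+\int_0^{u-1}\big(\omega_z(u-t)-\omega_z(u)\big)t^{z-1}\dd t\Big\}+O(\cE).
\end{equation}

\subsection{The case $y\le\sqrt x$}

For $2\le u\le L^2$, formulae \eqref{MzX}, \eqref{split} and \eqref{Tz} yield
\begin{equation}\label{Sbig}
\frac{\log y}xS_z(x,y)=\one_zF(z)\sigma_z(u)\e^{Lz}+O(\cE),
\end{equation}
where, for $u>1$ and $\Re z>-1$, we put
\[
\sigma_z(u):=\frac{u^{z-1}}{\Gamma(z)}+\frac{\omega_z(u)(u-1)^z}{\Gamma(z+1)}+\frac1{\Gamma(z)}\int_0^{u-1}\big(\omega_z(u-t)-\omega_z(u)\big)t^{z-1}\dd t.
\]
This function is continuous in $(z,u)$ and holomorphic in $z$.

For $\Re z>0$, it is the sum of $u^{z-1}/\Gamma(z)$ and of the convolution of that function with $\omega_z$. This description extends it to $u>0$, with Laplace transform
\[
\widehat\sigma_z(s)=s^{-z}\e^{(1-z)J(s)},\qquad J(s):=\int_1^\infty\e^{-sv}\frac{\mathrm dv}v.
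\]
Since $1+\widehat\omega=\e^J$ and $\widehat\varrho_r=s^{-r}\e^{-rJ}$ (see \cite[ch.~III.5, III.6]{Te15}), our notation agrees with that of the introduction when $z=r>0$.

We have $(s\widehat\sigma_z)'=(1-z)(1-\e^{-s})\widehat\sigma_z$. Therefore
\[
\sigma_z(u)-\sigma_z(3)=(z-1)\int_3^u\big\{\sigma_z(v)-\sigma_z(v-1)\big\}\frac{\mathrm dv}v\qquad(u\ge3),
\]
first for $\Re z>1$, and then for $\Re z>-1$ by analytic continuation. It follows that $u\sigma_z'(u)=(z-1)\int_{u-1}^u\sigma_z'(v)\dd v$ for $u\ge4$. By iteration, $\sigma_z'(u)\ll\e^{-u}$ for $u\ge3$, uniformly for $|z|\le R+1$, $\Re z\ge-\frac12$. In particular, $\sigma_z(u)\ll1$ for these $z$ and all $u\ge2$. Since $s\widehat\sigma_r(s)\to\e^{\gamma(r-1)}$ as $s\to0+$, we also get
\[
\sigma_r(u)=\e^{\gamma(r-1)}+O(\e^{-u})\qquad(0<r\le R,\ u\ge2).
\]
Finally, $\omega\ge\frac12$ gives $\sigma_r(u)\ge\frac12\int_0^1\varrho_r(t)\dd t=1/\{2\Gamma(r+1)\}$ for $u\ge2$.

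Formula \eqref{T1a} now follows from \eqref{Sbig} and Lemma~\ref{coef} if $u\le L^2$, and from \eqref{smally} if $u>L^2$.

\subsection{The case $y>\sqrt x$}

Here $\omega_z(v)=(1-z)/v$ on $[1,u]$. With $X:=x/y$, formulae \eqref{split} and \eqref{Tz} become
\[
\frac{\log x}xS_z(x,y)-(1-z)M(z,X)=\one_z\,zG(z,u)\e^{Lz}+O(\cE).
\]
Put $A_k:=L^{k-1}/(k-1)!$. Lemma~\ref{coef} with $i=1$ gives \eqref{T1b} with an absolute error $\ll(k/L^2)A_kx/\log x$. By \eqref{order}, this is a relative error $O(k/L^2)$.

Now let $k\ge2$. Put $L_*:=\log_23X$, $A_k^*:=L_*^k/k!$ and $f(z):=(1-z)F(z)/\Gamma(z+1)$. We have $G((k-1)/L,u)=G(r,u)+O(1/L)$. In view of \eqref{order}, formula \eqref{T1c} will therefore follow from
\begin{equation}\label{Mdiff}
M_k(X)-M_{k-1}(X)=f(r)A_k^*+O\big((A_k+A_k^*)/\sqrt{kL}\big).
\end{equation}
Suppose first that $L_*<\max(4,k/2R)$. We have $M_n(X)\le(L_*+c_0)^n/n!$ for an absolute constant $c_0>0$, and $L_*+c_0$ is both $\ll k$ and $\le\frac23L$. So $M_k(X)$, $M_{k-1}(X)$ and $A_k^*$ are all $\ll A_k(k/L)(2/3)^k\ll A_k/L$, which suffices.

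Otherwise we apply Lemma~\ref{coef}, with $2R$ in place of $R$, to $(1-z)M(z,X)$, noting that $\log X$ may be replaced by $\log3X$ in \eqref{MzX}. With $\xi:=L_*/L\le1+O(1/L)$, this gives
\[
M_k(X)-M_{k-1}(X)=A_k^*\Big\{f\Big(\frac k{L_*}\Big)+O\Big(\frac k{L_*^2}\Big)\Big\}=f(r)A_k^*+O\Big(A_k\xi^{k-1}|1-\xi|+\frac{A_k\xi^{k-2}}L\Big).
\]
The second error term is $\ll A_k/L$. The first equals $(A_kA_k^*k/L)^{1/2}\xi^{k/2-1}|1-\xi|$, and $\xi^{k/2-1}|1-\xi|\ll1/k$. This proves \eqref{Mdiff}.\qed

\section{Proof of Theorem \ref{T2}}

From now on $\Lambda$ is large, implied constants are absolute, and sums over $p$ are restricted to $p\le y$, except in Lemma~\ref{primes}.

\subsection{The saddle-point}

The series $\sum_n(x/n)^sz^{\nu(n,y)-k}$ is a strictly convex function of $(s,\log z)$. It tends to infinity as $s\to1$ or $s\to\infty$, because of the terms with $\nu(n,y)=k$. For bounded $s$ it tends to infinity as $z\to0$ or $z\to\infty$, because of the terms $n=1$ and $n=P_{k+1}$. Hence $(\alpha,\beta)$ exists and is unique. Put
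\[
a:=\alpha-1,\qquad w:=\beta-1,\qquad\eta_p:=\frac1{p^\alpha+w},\qquad\eta:=\sum_p\eta_p=\frac k\beta,
\]
so that $\theta_p=w\eta_p$ and $\sum_p\theta_p=k-\eta$. Since $\eta\le\sum_p1/(p-1)\ll L$, we have $w\gg\Lambda$. Next define
\[
q:=\min(y,w^{1/\alpha}),\quad b:=\frac{q^\alpha}w,\quad\ell:=\min\Big\{\frac1a,\log\frac{\e y}q\Big\},\quad\Sigma_i:=\sum_pb_p\Big|\log\frac pq\Big|^i.
\]
Then $\ell\ge1/\alpha$ and $b\le1$, with $b=1$ if $q<y$. Moreover
\begin{equation}\label{bp}
b_p\asymp b\,\e^{-\alpha|\log(p/q)|},\qquad1-\theta_p\le2b_p\quad(p\le q),\qquad\theta_p\le2b_p\quad(p>q).
\end{equation}
As $\theta_p\le q/p$ and $k\le2\sum_p\theta_p$, we deduce that
\begin{equation}\label{basic}
q\gg k/L\ge\Lambda,\qquad k\le2\pi(q)+4B,\qquad\eta\le\{\pi(q)+2B\}/w.
\end{equation}
Also $\log P_k\ge k\log q+\sum_{p\le q}\log(p/q)$ and $\mu\le k\log q+\sum_p\theta_p\log(p/q)$. By \eqref{saddle} and \eqref{bp}, it follows that
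\begin{equation}\label{Ebound}
E\le2\Sigma_1+O(2^{-\alpha})\qquad(\alpha\ge2).
\end{equation}

We use two results on primes in short intervals: the Brun--Titchmarsh inequality, and the lower bound
\begin{equation}\label{BHP}
\pi(Y+Y^{0.525})-\pi(Y)\gg Y^{0.525}/\log Y\qquad(Y\ge Y_0)
\end{equation}
established by Baker, Harman and Pintz \cite{BHP}.

\begin{lemma}\label{primes}
For large $Y$, $Y^{-0.474}\le h\le\log Y$, $|t|\le Y^{0.98}$ and real $\phi$, we have
\[
\sum_{Y<p\le Y\e^h}\frac{1-\cos(\phi-t\log p)}p\gg\frac h{\log Y}\min(1,h^2t^2).
\]
\end{lemma}

\begin{proof}
By \eqref{BHP}, the sum of $1/p$ over this interval is $\gg h/\log Y$. Let $t\ne0$, and let $\delta>0$ be a small constant. Consider the values of $\log p$ for which $\phi-t\log p$ is within $\delta\min(1,h|t|)$ of $2\pi\mathbb Z$. They lie in $O(1+h|t|)$ intervals of length $2\delta\min(h,1/|t|)\ge Y^{-0.99}$. By the Brun--Titchmarsh inequality, the corresponding primes contribute $\ll\delta h/\log Y$ to the sum of $1/p$. For small enough $\delta$, the other primes give the result.
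\end{proof}

Put $v_p:=\log p-m$, so that $\sum_pb_pv_p=0$, and define
\[
Q=Q(\vartheta,t):=\sum_pb_p\{1-\cos(\vartheta-tv_p)\}.
\]
Note that $Q(0,t)\sim\frac12\Delta^2t^2$ as $t\to0$.

\begin{lemma}\label{param}
We have
\begin{gather}
B\gg\Lambda,\qquad\Delta\gg\ell\sqrt\Lambda\ge\sqrt\Lambda/\alpha,\qquad\sum_pb_p|v_p|^3\ll\Delta^3/\sqrt\Lambda,\label{p1}\\
\eta\ll B/\Lambda,\qquad\eta m^2\ll\Delta^2/\sqrt\Lambda.\label{p2}
\end{gather}
Moreover, for any fixed $A>0$ and sufficiently large $\Lambda$, we have
\begin{equation}\label{p3}
Q(\vartheta,t)\ge A\log(1+\Delta|t|)-O_A(1)\qquad\big(\vartheta\in\mathbb R,\ |t|\le\alpha\sqrt\Lambda\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{First case: $\alpha\le q^{0.47}$.} Put
\[
W:=\frac{bq\ell}{\ell+\log q}\gg\frac{bq}{\alpha\log q}.
\]
Let $0\le i\le3$. The primes $p\le q^{3/4}$ contribute $\ll bq^{(3-\alpha)/4}(\log q)^3\ll bq/(\alpha^4\log q)$ to $\Sigma_i$. For the others, we split the range of $v=\log(p/q)$ into intervals of length $1/\alpha$ and apply the Brun--Titchmarsh inequality. This gives
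\[
\Sigma_i\ll bq\int_{-\infty}^{\log(\e y/q)}\frac{(|v|+1/\alpha)^i\,\e^{v-\alpha|v|}}{\log q+\max(v,0)}\dd v.
\]
The range $v<0$ contributes $\ll bq/(\alpha^{i+1}\log q)$. In the range $v\ge0$ we have $\e^{-av}\le\e^{1-v/\ell}$. Hence
\begin{equation}\label{upper}
B\ll bq\ell/\log q,\qquad\Sigma_i\ll W\ell^i\quad(1\le i\le3).
\end{equation}

We now check that $W\gg\Lambda$, using \eqref{bp}, \eqref{basic}, \eqref{Ebound} and \eqref{upper}.
\begin{itemize}
\item If $q=y$, then $\ell\le1$ and $\pi(y)-k\le\sum_p(1-\theta_p)\le2B\ll W$.
\item If $q<y$ and $\ell\ge\log q$, then $W\ge q/2\gg\Lambda$.
\item If $q<y$, $\alpha\le2$ and $\ell<\log q$, then $\ell\ge1$ and $k\ll q\ell/\log q\ll W$.
\item If $q<y$ and $\alpha>2$, then $\ell\asymp1/\alpha$ and $W\asymp q/(\alpha\log q)\ge1$. So $k\ll\alpha W$ and $E\ll W/\alpha$, whence $W\gg\sqrt{kE}$.
\end{itemize}

Next, for $|t|\le\alpha\sqrt\Lambda\ll q^{0.97}$, we claim that
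\begin{equation}\label{Qlow}
Q\gg W\min(1,\ell^2t^2)+\frac q{\log q}\log^+\Big(\frac{\ell\min(1,|t|)}4\Big).
\end{equation}
If $\ell\le4$, then $\ell\asymp1/\alpha$ and the second term vanishes. We apply Lemma~\ref{primes} to the interval $]q\e^{-1/\alpha},q]$, on which $b_p\gg bq/p$.

If $\ell>4$, then $b=1$. For $1\le h\le\ell/4$, the interval $]q\e^h,q\e^{2h}]$ lies in $[q,y]$, and $b_p\gg q/p$ on it. By Lemma~\ref{primes}, it contributes $\gg qh\min(1,h^2t^2)/(h+\log q)$ to $Q$. The choice $h=\ell/4$ gives the first term of \eqref{Qlow}. Summing over those $h=\ell/4,\ell/8,\dots$ which are at least $\max(1,1/|t|)$ gives the second.

Letting $t\to0$ in \eqref{Qlow} and using $\Delta^2\le\Sigma_2$, we get $\Delta^2\asymp W\ell^2$. Taking $t=1/\ell$, we get $B\gg W$. Since $\sum_pb_p|v_p|^3\le8\Sigma_3$, this proves \eqref{p1}.

For $|t|\le1/\ell$ we have $Q\gg\Delta^2t^2$. For $1/\ell<|t|\le\alpha\sqrt\Lambda$ we have
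\[
\log(1+\Delta|t|)\ll\log W+\log^+\big(\ell\min(1,|t|)/4\big).
\]
As $W/\log W$ and $q/\log q$ tend to infinity with $\Lambda$, the bound \eqref{p3} follows from \eqref{Qlow}.

Finally, \eqref{basic} and $B\gg bq/(\alpha\log q)$ give $\eta\ll\alpha q^{-\alpha}B\ll B/q$. By \eqref{upper} we have $B\ll W(1+\ell)\ll\alpha^2\Delta^2$, and also $Bm^2\le2B(\log q)^2+2\Sigma_2$. So
\[
\eta m^2\ll\alpha^3q^{-\alpha}(\log q)^2\Delta^2\ll\Delta^2(\log q)^2/q.
\]
This proves \eqref{p2}.

\smallskip
\emph{Second case: $\alpha>q^{0.47}$.} Here $\ell\asymp1/\alpha$. The relevant intervals may be too short for \eqref{BHP}, so we bound $B$ from below by means of the saddle-point equation. Summing \eqref{bp} over all integers, we get $B\ll1+q/\alpha$. Hence $k\le q$ by \eqref{basic}, and therefore $E^3\ge\Lambda q^{-1/3}$.

Put $\lambda:=10(\log q)/\alpha$, and call $p$ \emph{central} if $|\log(p/q)|\le\lambda$. By \eqref{bp},
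\begin{equation}\label{tail}
\sum_{p\ \text{not central}}b_p\big(1+|\log(p/q)|\big)^3\ll q^{-4}.
\end{equation}
So \eqref{Ebound} gives $B\gg E/\lambda\ge\alpha q^{-1/9}/(10\log q)$. Comparing with the upper bound for $B$, we find that $B\ll q/\alpha$ and $\alpha\le q^{0.6}$. Let $\delta:=c\alpha B/q\le1$, where $c>0$ is a small constant. Then
\begin{equation}\label{Bdelta}
B\ge B\delta^2\gg\frac{\alpha^5E^3}{q^2(\log q)^3}\gg\Lambda q^{0.01}(\log q)^2.
\end{equation}

Let $0<|t|\le\alpha\sqrt\Lambda$. Consider the central primes for which $\vartheta-tv_p$ is within $\delta\min(1,|t|/\alpha)$ of $2\pi\mathbb Z$. Their logarithms lie in intervals of length $2\delta/\max(\alpha,|t|)$, whose centres are $2\pi/|t|$ apart. Counting all integers in these intervals with the weight \eqref{bp}, we see that the sum of $b_p$ over these primes is
\[
\ll\Big(1+\frac{|t|}\alpha\Big)\Big(1+\frac{q\delta}{\max(\alpha,|t|)}\Big)\ll\sqrt\Lambda+cB.
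\]
This is at most $B/2$ if $c$ is small enough. Thus
\begin{equation}\label{Qlow2}
Q\gg B\delta^2\min(1,t^2/\alpha^2).
\end{equation}
Letting $t\to0$ and using \eqref{Bdelta}, we get $\Delta\gg\lambda\sqrt\Lambda$. By \eqref{tail} we have $|m-\log q|\le2\lambda$, and so $\sum_pb_p|v_p|^3\ll\lambda\Delta^2+q^{-4}\ll\lambda\Delta^2$. This proves \eqref{p1}. The estimates \eqref{p2} are immediate, since $\eta\le q^{1-\alpha}$ and $m\ll\log q$.

For $|t|\le1/\lambda$, we use the inequality
\[
2BQ\ge B^2-\Big|\sum_pb_p\e^{itv_p}\Big|^2=\sum_{p,p'}b_pb_{p'}\big\{1-\cos\big(t\log(p/p')\big)\big\}.
\]
Keeping only central pairs and using \eqref{tail}, we see that the right side is $\gg t^2\{2B\Delta^2-O(Bq^{-4})\}$. Hence $Q\gg\Delta^2t^2$. For $1/\lambda<|t|\le\alpha\sqrt\Lambda$, estimates \eqref{Bdelta} and \eqref{Qlow2} give $Q\gg q^{0.01}$, whereas $\Delta|t|\le q^{O(1)}$. This proves \eqref{p3}.
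\end{proof}

\subsection{Integration with respect to $z$}

Let $H_k(s)$ be the coefficient of $z^k$ in $H(s,z)$, and put
\[
\chi(t):=\beta^k\e^{i\mu t}H_k(\alpha+it)/H(\alpha,\beta).
\]

\begin{lemma}\label{gauss}
We have $\chi(0)=\{1+O(1/\sqrt\Lambda)\}/\sqrt{2\pi B}$, and
\begin{equation}\label{chi}
\frac{\chi(t)}{\chi(0)}=\e^{-\Delta^2t^2/2}+O\Big(\frac{\Delta|t|}{\sqrt\Lambda\,(1+\Delta|t|)^7}\Big)\qquad\big(|t|\le\alpha\sqrt\Lambda\big).
\end{equation}
\end{lemma}

The factor $\Delta|t|$ in the remainder will compensate for the pole of $\zeta(s)$. To obtain it we use a differential equation for $\chi$, as in the Stein--Tikhomirov method \cite{Ti}.

\begin{proof}
We apply Cauchy's formula on the circle $z=1+w\e^{i\phi}$, which is centred at $1$ and encloses the origin. The factors of $H$ then become characteristic functions of Bernoulli variables. Put
\[
\psi_p(\xi):=(1-\theta_p+\theta_p\e^{i\xi})\e^{-i\theta_p\xi},\qquad
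K(\phi):=\frac w\beta\e^{-i\eta\phi}\Big(1+\frac{\e^{-i\phi}-1}\beta\Big)^{-k-1}.
\]
Substitute $\phi=\vartheta+mt$ and write $\xi_p:=\phi-t\log p=\vartheta-tv_p$. Since $\sum_p\theta_p\xi_p=(k-\eta)\phi-\mu t$, and the integrand is $2\pi$-periodic, we obtain
\begin{equation}\label{chiint}
\chi(t)=\frac1{2\pi}\int_{-\pi}^\pi I(\vartheta,t)\dd\vartheta,\qquad I(\vartheta,t):=K(\vartheta+mt)\prod_p\psi_p(\xi_p).
\end{equation}
For all real $\xi$ and $\phi$, direct computation gives
\begin{gather}
|\psi_p(\xi)|\le\e^{-b_p(1-\cos\xi)},\qquad\psi_p'(\xi)=-b_p\xi\psi_p(\xi)+O(b_p\xi^2),\label{psi}\\
|K(\phi)|\le\e^{4\eta(1-\cos\phi)},\qquad\frac{K'(\phi)}{K(\phi)}=-i\eta+\frac{i(k+1)}{1+w\e^{i\phi}}\ll\frac1\beta+\eta|\phi|.\label{K}
\end{gather}

We first show that $K$ does not spoil the decay of the product. We have
\[
\eta(1-\cos\phi)\le2\sum_p\eta_p(1-\cos\xi_p)+2\sum_p\eta_p\{1-\cos(t\log p)\}.
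\]
Recall that $\eta_p\le\min(1/q,p^{-\alpha})$, and that $\eta_p\le2b_p/w$ for $p>q$. So the first sum is $\ll1+Q/\Lambda$. In the second sum, the primes $p\le q^2$ contribute $O(1)$. If there are primes with $\max(q^2,\e^{2\ell})<p\le y$, then $\ell=1/a$, and these primes contribute $O(1)$ as well. The remaining ones contribute
\[
\ll\sum_{\log p\le2\ell}\frac{\min(1,t^2\log^2p)}p\ll\log(2+\ell|t|)\ll\log(2+\Delta|t|).
\]
Hence $|K(\phi)|\e^{-Q}\ll\e^{-Q/2}(2+\Delta|t|)^C$ for an absolute constant $C$.

For $|\vartheta|\le\pi$, we also have $B\vartheta^2\ll B(1-\cos\vartheta)\le2Q+\Delta^2t^2$. Applying \eqref{p3} with a sufficiently large absolute $A$, we conclude that
\begin{equation}\label{decay}
|K(\phi)|\e^{-Q}\ll U^{-10},\qquad U:=1+\sqrt B|\vartheta|+\Delta|t|\qquad\big(|\vartheta|\le\pi,\ |t|\le\alpha\sqrt\Lambda\big).
\end{equation}

We now differentiate $I$. Omitting one factor from the product changes the bound $\e^{-Q}$ by at most a factor $\e^{1/2}$. Also $\sum_pb_pv_p\xi_p=-\Delta^2t$. So \eqref{psi}, \eqref{K} and \eqref{decay} give
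\[
\frac{\partial I}{\partial t}+\Delta^2tI\ll U^{-10}\Big\{\sum_pb_p|v_p|\xi_p^2+\frac m\beta+\eta m|\vartheta|+\eta m^2|t|\Big\}.
\]
By \eqref{p1} and the Cauchy--Schwarz inequality, the sum over $p$ is
\[
\ll\sqrt B\Delta\vartheta^2+\Delta^3t^2/\sqrt\Lambda\ll\Delta U^2/\sqrt\Lambda.
\]
By \eqref{p2}, we have $(m/\beta)^2=\eta m^2/(k\beta)\ll\Delta^2/\Lambda$ and $(\eta m)^2\ll B\Delta^2/\Lambda$. So the other three terms are $\ll\Delta U/\sqrt\Lambda$. Integrating over $\vartheta$, we obtain
\begin{equation}\label{ode1}
\chi'(t)+\Delta^2t\chi(t)\ll\frac\Delta{\sqrt{B\Lambda}}(1+\Delta|t|)^{-7}.
\end{equation}
In the same way, at $t=0$,
\begin{equation}\label{ode2}
\frac{\partial I}{\partial\vartheta}+B\vartheta I\ll U^{-10}\Big\{B\vartheta^2+\frac1\beta+\eta|\vartheta|\Big\}\ll\sqrt{B/\Lambda}\,\big(1+\sqrt B|\vartheta|\big)^{-7}.
\end{equation}

If a function $f$ satisfies $f'(t)+D^2tf(t)\ll\varepsilon D(1+D|t|)^{-7}$, then
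\[
f(t)-f(0)\e^{-D^2t^2/2}\ll\varepsilon D\int_0^{|t|}\frac{\e^{-D^2(t^2-v^2)/2}}{(1+Dv)^7}\dd v\ll\frac{\varepsilon D|t|}{(1+D|t|)^7},
\]
as we see by splitting the integral at $|t|/2$. Apply this to \eqref{ode2}, with $I(0,0)=w/\beta=1+O(1/\Lambda)$, and insert the result in \eqref{chiint}. This gives the estimate for $\chi(0)$. Applying it to \eqref{ode1} then gives \eqref{chi}.
\end{proof}

\subsection{Integration with respect to $s$}

Put $D(s):=\zeta(s)H_k(s)=\sum_{\nu(n,y)=k}n^{-s}$ and $T:=\sqrt\Lambda$. Let $\mathbb P$ be the probability measure giving mass $n^{-\alpha}/D(\alpha)$ to the point $\log(n/x)$, for each $n$ with $\nu(n,y)=k$. By \eqref{saddle},
\[
\widehat{\mathbb P}(t):=\int\e^{-itv}\dd\mathbb P(v)=Z(t)\frac{\chi(t)}{\chi(0)},\qquad Z(t):=\frac{\zeta(\alpha+it)}{\zeta(\alpha)}\e^{-it\zeta'(\alpha)/\zeta(\alpha)}.
\]
We compare $\mathbb P$ with the law of $\Delta V_1+(V_2-1)/a$, where $V_1$ is standard normal, $V_2$ is standard exponential, and the two are independent. With $\tau:=a\Delta$, this law has density and Fourier transform
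\begin{equation}\label{model}
f(v)=a\,\e^{\tau^2/2-1-av}\cN\Big(\frac{1+av}\tau-\tau\Big),\qquad\widehat f(t)=Z_0(t)\e^{-\Delta^2t^2/2},\qquad Z_0(t):=\frac{a\,\e^{it/a}}{a+it}.
\end{equation}
Put $\kappa:=\min(a,1/\Delta)$. Since $f$ is a convolution, we have $\|f\|_\infty\ll\kappa$ and $\|f'\|_\infty\ll\kappa/\Delta$. Moreover $f(0)=ag(\tau)\asymp\kappa$.

We next observe that
\[
Z(t)/Z_0(t)=1+O\big(|t|/\alpha+t^2/\alpha^2\big).
\]
For $\alpha\le2$, this follows from the estimates
\[
(a+it)\zeta(\alpha+it)=a\zeta(\alpha)+O(|t|+t^2),\qquad-\zeta'(\alpha)/\zeta(\alpha)=1/a+O(1).
\]
For $\alpha>2$, both $Z(t)$ and $1/Z_0(t)$ are $1+O(|t|/\alpha)$. Since $1/\alpha\ll\Delta/T$ by \eqref{p1}, Lemma~\ref{gauss} now gives
\[
\widehat{\mathbb P}(t)-\widehat f(t)\ll\frac{|Z_0(t)|\,\Delta|t|}{T(1+\Delta|t|)^5}\qquad(|t|\le\alpha T).
\]
As $|Z_0(t)|\le\min(1,a/|t|)$, we deduce that
\begin{equation}\label{L1}
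\int_{-\alpha T}^{\alpha T}\big|\widehat{\mathbb P}(t)-\widehat f(t)\big|\dd t\ll\frac\kappa T.
\end{equation}

Let $\varphi(v):=\e^{-v}$ for $v\ge0$ and $\varphi(v):=0$ for $v<0$. For any $\xi>0$, with $v_0:=\log(\xi/x)$, we have
\[
N_k(\xi,y)=\xi^\alpha D(\alpha)\int\varphi\big(\alpha(v_0-v)\big)\dd\mathbb P(v).
\]
By a theorem of Graham and Vaaler \cite{GV}, there are continuous integrable functions $\varphi^-\le\varphi\le\varphi^+$, with Fourier transforms supported in $[-T,T]$, such that $\int(\varphi^+-\varphi^-)\ll1/T$. Fourier inversion and \eqref{L1} give
\begin{align*}
\int\varphi^\pm\big(\alpha(v_0-v)\big)\dd\mathbb P(v)&=\int\varphi^\pm\big(\alpha(v_0-v)\big)f(v)\dd v+O\Big(\frac\kappa{\alpha T}\Big)\\
&=\frac1\alpha\Big\{f(v_0)+O\Big(\frac\kappa T+\frac\kappa{\alpha\Delta}\Big)\Big\}.
\end{align*}
Hence, uniformly for all $\xi>0$,
\begin{equation}\label{final}
N_k(\xi,y)=\frac{\xi^\alpha D(\alpha)}\alpha\Big\{f\Big(\log\frac\xi x\Big)+O\Big(\frac\kappa{\sqrt\Lambda}\Big)\Big\}.
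\end{equation}
Take $\xi=x$. Since $D(\alpha)=\zeta(\alpha)\beta^{-k}H(\alpha,\beta)\chi(0)$ and $f(0)=ag(a\Delta)\asymp\kappa$, Lemma~\ref{gauss} yields \eqref{T2a}.\qed

\section{Proof of Corollary \ref{C3}}

Fix $k$, $y$ and $\xi$, and let $x\to\infty$ in \eqref{final}. Eventually $\Lambda=\min(k/L,\pi(y)-k)$. Since $\mu$ stays bounded, \eqref{saddle} shows that $\alpha\to1$. Therefore $(\beta,\mu,\Delta)\to(\beta_0,\mu_0,\Delta_0)$ and
\[
\log x=\mu_0+1/a-\gamma+o(1),\qquad aD(\alpha)\to H_k(1)=d_k(y).
\]
By \eqref{model}, the quantity $f(\log(\xi/x))/a$ tends to $\cN((\log\xi-\mu_0+\gamma)/\Delta_0)$. As $\kappa\le a$ and $\Delta_0\gg\sqrt\Lambda$, we obtain \eqref{C3a} with $\xi$ in place of $x$.

Now suppose that $k/L\to\infty$ and $k\le\log y$. Then $\beta_0\to\infty$. Since $\sum_{p\le y}\beta/(p+\beta-1)$ increases with $\beta$, Mertens' estimates give in turn
\[
\beta_0\sim k/L,\qquad\mu_0=\beta_0\log y+O(\log y+\beta_0\log\beta_0),\qquad\Delta_0^2\sim\tfrac12\beta_0(\log y)^2.
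\]
The error term in $\mu_0$ is $o(\Delta_0)$, and \eqref{C3b} follows.\qed

\section{Proof of Theorem \ref{T4}}

Here implied constants may depend on $j$ and $\varepsilon$. Put $P:=\prod_{p\le y}p$, $X:=x/P_k$ and $d_0:=P/P_k$. Thus $d_0$ is the product of the $j$ largest primes up to $y$, and $d_0=y^j\{1+O(1/\log y)\}$.

An integer $n$ satisfies $\nu(n,y)=k$ if and only if $n=lP/d$ with $d\mid P$, $\nu(d)=j$ and $(l,d)=1$. This representation is unique, so
\[
N_k(x,y)=\sum_{\substack{d\mid P\\ \nu(d)=j}}\big|\{l\le Xd/d_0:\ (l,d)=1\}\big|.
\]
Since $d\le d_0$, dropping the coprimality condition costs $\ll X\pi(y)^{j-1}L$. Therefore
\[
N_k(x,y)=\frac1{j!}\sum_{l\le X}\big|\{(q_1,\dots,q_j):\ q_1\cdots q_j\ge ld_0/X\}\big|+O\big(X\pi(y)^{j-1}L\big),
\]
where the $q_i$ run independently through the primes up to $y$.

By the prime number theorem, $\pi(ty)/\pi(y)=t+O(1/\log y)$ uniformly for $0\le t\le1$. We use this to replace the variables $q_i/y$, one at a time, by uniform variables $t_i$ on $[0,1]$. The density of $\log(t_1\cdots t_j)$ is bounded, so we may also replace $d_0$ by $y^j$. Each cardinality above is thus equal to
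\[
\pi(y)^j\Big\{\operatorname{vol}\big\{\mathbf t\in[0,1]^j:\ t_1\cdots t_j\ge l/X\big\}+O\Big(\frac1{\log y}\Big)\Big\}.
\]
The sum of these volumes over $l\le X$ is the integral in the statement. That integral is $\gg X$ for $X\ge1+\varepsilon$, and the theorem follows.\qed

\end{document}
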